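\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\han}{\text{-an}}
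\newcommand{\bs}{\blacksquare}
\newcommand{\Bbs}{B_{\bs}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\RHom}{\underline{\mathrm{RHom}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Dh}{\D_{h\han}(G,B)}
\newcommand{\Dla}{\D^{\la}(G,B)}
\newcommand{\angles}[1]{\langle #1\rangle}

\title{Solid locally analytic representations over arbitrary Banach pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Porat showed that the analytic semilinear representations of a compact $p$-adic Lie group over a mixed characteristic Banach ring $B$ are the modules over an idempotent distribution algebra, provided that $B$ has slope $\ge1$ and is residually of finite type.

We prove this for every $B$, and at every radius for which the distribution algebra exists. Such radii exist if and only if the action on $B$ is locally analytic. We also prove that the twisted algebra of locally analytic distributions of any $p$-adic Lie group is idempotent, which answers a question of Porat. Finally, derived locally analytic vectors compute continuous cohomology for every continuous action on $B$.
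\end{abstract}

\tableofcontents

\section{Introduction}

This article determines the scope of the main theorem of \cite{Por25}. We begin with an example which shows what the best possible statement is. The results are in \S\ref{subsec:main}.

\subsection{Motivation from an example}\label{subsec:example}

Let $p$ be odd, and let $G=\ZZ_p\rtimes\ZZ_p$ have generators $g_1,g_2$ with $g_2g_1g_2^{-1}=g_1^{1+p}$. Put $c_i=g_i-1$. Consider the pseudorigid ring
$$B=\ZZ_p[[X]]\angles{p^m/X}[1/X],$$
which has slope $1/m$. An $h$-analytic distribution on $G$ is a series $\sum a_nc_1^{n_1}c_2^{n_2}$ in which $a_n\in B$ has a pole of order at most $s_h|n|+O(1)$ in $X$, where
$$s_h=\frac1{p^h(p-1)}.$$
The coefficient of $c_1$ in $g_2^kc_1$ is $(1+p)^k$, so its coefficient in $c_2^nc_1$ is $p^n$. To multiply $\sum_n X^{-\floor{s_hn}}c_2^n$ by $c_1$ we therefore have to sum the series $\sum_nX^{-\floor{s_hn}}p^n$. It converges only if $s_h<1/m$.

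So when the slope is small, there are $h\ge0$ for which the distributions do not form a ring. The most one can ask is that the theory of \cite{Por25} holds whenever they do. This is what we prove.

\subsection{Motivation from $p$-adic Hodge theory}

Following Berger and Colmez (\cite{BC16}), one uses locally analytic vectors to descend semilinear representations from large period rings to smaller ones; see \cite{Por24} for mixed characteristic. Many of the rings involved are not residually of finite type. This is the case for $\CC_p$, for affinoid algebras over $\CC_p$ and for the perfect period rings. On the latter, the group action is usually not locally analytic either. It is therefore useful to know which parts of the theory need which hypotheses.

\subsection{The main results}\label{subsec:main}

The study of locally analytic representations through distribution algebras is due to Schneider and Teitelbaum (\cite{ST03}), and its solid form to Rodrigues Jacinto and Rodr\'iguez Camargo (\cite{RJRC22,RJRC23}). Distributions in mixed characteristic were introduced by Johansson--Newton (\cite{JN19}) and Gulotta (\cite{Gul19}). Porat (\cite{Por25}) developed the solid theory for compact groups acting locally analytically on a Banach pair of slope $\ge1$ which is residually of finite type.

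Two later works are close to ours. Hauck (\cite{Hau26}) constructs a classifying stack for linear locally analytic representations of any $p$-adic Lie group. His stack is defined over every Banach pair, and he identifies its sheaves with representations under Porat's two assumptions on the pair. Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze (\cite[\S5]{ALRS26}) treat semilinear locally analytic representations in characteristic $0$, and remark that their discussion adapts to mixed characteristic.

Let $(B,B^+)$ be any Banach pair, and let $G$ be a $p$-adic Lie group acting continuously on it. We write $\Bbs[G]'$ for the twisted Iwasawa algebra. For $G$ compact and $h\in\RR$, we define in \S\ref{sec:dist} a solid module $\Dh$ of distributions. It depends on an open normal uniform subgroup $G_0$, and it agrees with the module of \cite{Por25} in the setting of that paper. We say that \emph{the algebra $\Dh'$ exists} if the twisted multiplication extends to this module, compatibly with the solid structure (Definition \ref{def:algebra}). A complex $C$ is then called $h$-analytic if the map
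$$C_{h\han}:=\RHom_{\Bbs[G]'}(\Dh',C)\to C$$
is an isomorphism. For a module one uses $\Hom$ instead.

\begin{theorem}[Theorems \ref{thm:idem} and \ref{thm:ff}]\label{thm:A}
Let $G$ be compact, and let $h$ be any real number for which $\Dh'$ exists. Then
$$\Dh'\otimes^L_{\Bbs[G]'}\Dh'=\Dh'.$$
Moreover:

1. The functor $D(\Dh')\to D(\Bbs[G]')$ is fully faithful.

2. The $h$-analytic semilinear representations are exactly the solid modules over $\Dh'$.

3. A complex is $h$-analytic if and only if its cohomology modules are, if and only if it comes from $D(\Dh')$.
\end{theorem}

To say when the algebra exists we use three numbers: the slope $\lambda\in(0,\infty]$ of $B$; the rate $\sigma\in[0,\infty]$ at which the operators $\prod(g_i-1)^{n_i}$ tend to zero on $B$, for a basis $g_i$ of $G_0$; and an integer $\epsilon\ge1$ (with $\epsilon\ge2$ if $p=2$) such that the Lie lattice of $G_0$ is abelian modulo $p^\epsilon$.

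\begin{theorem}[Propositions \ref{prop:exist} and \ref{prop:conseq}, Theorem \ref{thm:tfae}]\label{thm:B}
Let $G$ be compact.

1. The algebra $\Dh'$ exists if $s_h<\min(\epsilon\lambda,\sigma)$. It does not exist if $s_h>\sigma$.

2. It exists for some $h$ if and only if the action on $B$ is locally analytic. In that case it exists for all large $h$, and for all $h\ge0$ after shrinking $G_0$.
\end{theorem}

The example of \S\ref{subsec:example} shows that the bound $\epsilon\lambda$ cannot be improved in general. For some groups the algebra exists beyond this bound (Example \ref{ex:heis}), and Theorem \ref{thm:A} covers those radii too.

In \cite[\S6.2]{Por25}, Porat asks whether the twisted algebra of \emph{locally} analytic distributions is idempotent. The answer is yes, and $G$ need not be compact.

\begin{theorem}[Theorems \ref{thm:idem}, \ref{thm:ff} and \ref{thm:la}]\label{thm:C}
Let $G$ be any $p$-adic Lie group acting locally analytically on $B$. Then
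$$\Dla'\otimes^L_{\Bbs[G]'}\Dla'=\Dla'.$$
The category $D(\Dla')$ is a full subcategory of $D(\Bbs[G]')$ which contains the locally analytic complexes. A complex is locally analytic if and only if its cohomology modules are.
\end{theorem}

The comparison of cohomology does not even need the action on $B$ to be locally analytic.

\begin{theorem}[Theorem \ref{thm:coh}]\label{thm:D}
For every $G$, every continuous action on $(B,B^+)$ and every $C\in D(\Bbs[G]')$, we have $\RG(G,C^{\la})=\RG(G,C)$.
\end{theorem}

\begin{corollary}
For every solid $\Bbs[G]'$-module $V$ there is a spectral sequence
$$E_2^{i,j}=\mathrm H^i(G,\mathrm R^j_{\la}(V))\Longrightarrow\mathrm H^{i+j}(G,V).$$
\end{corollary}

\begin{remark}
Porat passes from linear to semilinear representations using graded rings and noetherianity, which we do not have. We use instead a twisted K\"unneth formula (Lemma \ref{lem:kunneth}), after which the action on $B$ disappears from the problem. The change of variables of \cite[Proposition 5.10]{RJRC22} then reduces idempotency to the exactness of the Lazard--Serre complex over the distributions.

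For $s_h<\epsilon\lambda$, exactness follows by extending Lazard's homotopy, an idea of Kohlhaase (\cite{Koh11}) which is also used in \cite{RJRC22,Por25}. For the other radii we build a second homotopy over $\QQ_p$ from the de Rham complex, in the spirit of Pirkovskii's work on complex Lie algebras (\cite{Pir06}). We then glue the two homotopies to remove the denominators.
\end{remark}

\subsection{Further directions}

We do not give a formula for the exact set of $h$ at which the algebra of a given $G_0$ exists. Our $h$-analyticity is the ``lower'' one of \cite{Por25}; we do not discuss the upper one, nor admissible representations. It would be natural to use Theorem \ref{thm:C} to extend Hauck's comparison theorem to all Banach pairs.

\subsection{Structure of the article}

The results we quote are collected in \S2. In \S3 we introduce weighted sequence modules, and in \S4 we decide when the distributions form an algebra. The categories of representations are defined in \S5. Idempotency and its consequences are proved in \S6.

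\subsection{Notation and conventions}

1. We put $\NN=\ZZ_{\ge0}$ and $|n|=\sum n_i$ for $n\in\NN^r$. The $p$-adic valuation is $v_p$.

2. A Banach pair is a complete Tate Huber pair $(B,B^+)$ over $(\ZZ_p,\ZZ_p)$. We assume $B\ne0$, but not that $B^+$ is bounded. The group $G$ has dimension $d\ge1$ and acts by automorphisms of the pair, with $G\times B\to B$ continuous.

3. Topological rings and groups are viewed as condensed ones. Tensor products are uncompleted unless taken over an analytic ring. We write $A=B[G]'$ for the uncompleted condensed twisted group ring, so that $ga=g(a)g$, and $B\rtimes G$ for the abstract ring of finite sums $\sum a_gg$. We put $A_0=B[G_0]'$.

\section{Brief reminders on solid modules and uniform groups}

\subsection{Solid modules}

Let $\Bbs=(B,B^+)_\bs$ be the analytic ring of \cite[Theorem 3.28]{And21}, and let $M\mapsto M^\bs$ be derived solidification. Unless stated otherwise, ``solid'' means solid over $\Bbs$. A complex $Q$ of condensed $B$-modules is \emph{negligible} if $Q^\bs=0$. Equivalently, $\RHom_B(Q,V)=0$ for every solid $V$. Negligible complexes are stable under colimits and under derived tensor product with any condensed abelian group. A map with negligible cone is a \emph{solid equivalence}.

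\begin{definition}
Let $R\subset B^+$ be a finitely generated subring. A subset $X\subset B$ is \emph{$R$-small} if for each open subgroup $U\subset B$ there is a finitely generated $R$-module $M\subset B$ with $X\subset M+U$. It is \emph{small} if it is $R$-small for some $R$.
\end{definition}

The small sets are the subsets of Andreychev's quasi-finitely generated modules. For a pair which is residually of finite type they are just the bounded sets (\cite[\S3.2]{Por25}).

\begin{theorem}[{\cite[\S3, in particular Theorem 3.27]{And21}}]\label{thm:and}
1. For any set $I$, the complex $(B\otimes^L_\ZZ\prod_I\ZZ)^\bs$ is the submodule of $\prod_IB$ whose points on a profinite set $S$ are the families of continuous maps $a_i:S\to B$ with $\bigcup_ia_i(S)$ small.

2. A complex $W$ of $B$-modules which is solid over $\ZZ$ is solid over $\Bbs$ if and only if it is solid over $\ZZ[T]_\bs$ via $T\mapsto f$, for every $f\in B^+$.
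\end{theorem}

The condition in 2 means $\RHom_{\ZZ[T]}(\ZZ((T^{-1})),W)=0$ (\cite[Lecture VIII]{CS19}). Equivalently, $1-fq$ is an automorphism of $\RHom_\ZZ(\ZZ[[q]],W)$. The modules in 1 are compact projective and stable under the solid tensor product. So $\Hom_B$ out of them is exact and commutes with colimits of solid modules.

\subsection{Uniform groups}

The $\ZZ_p$-valued measures on $\ZZ_p^r$ are the series $\sum_{n\in\NN^r}a_n\cc^n$ with $a_n\in\ZZ_p$, where $\cc^n$ is dual to $\binom xn$. We write $\boxtimes$ for exterior products. An operator $T$ between spaces of such series has a matrix, given by $T(\cc^n)=\sum_kT_{k,n}\cc^k$.

\begin{definition}
Let $t>0$. A matrix with entries in $\QQ_p$ is \emph{$t$-bounded} if
$$v_p(T_{k,n})\ge t(|n|-|k|)-O(1).$$
It is \emph{integral} if its entries lie in $\ZZ_p$. We use the same words for finite block matrices.
\end{definition}

Pushforward along a linear map $\ZZ_p^r\to\ZZ_p^{r'}$ is a homomorphism of augmented power series rings. It has $T_{k,n}=0$ for $|k|<|n|$, so it is $t$-bounded for every $t$.

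Fix an open uniform subgroup $G_0\subset G$, normal if $G$ is compact, with basis $g_1,\dots,g_d$ (see \cite{DDMS}). We identify $\ZZ_p^d$ with $G_0$ by $x\mapsto g_1^{x_1}\cdots g_d^{x_d}$. In $\Lambda=\ZZ_p[[G_0]]$ we then have $\cc^n=c_1^{n_1}\cdots c_d^{n_d}$, where $c_i=g_i-1$. Fix $\epsilon$ as in \S\ref{subsec:main}. The function $\omega(g)=\epsilon+\sup\{i:g\in G_0^{p^i}\}$ is a $p$-valuation on $G_0$.

\begin{theorem}[{\cite[III.2.3.3, V.2.1.1, V.2.2.2]{Laz65}}]\label{thm:lazard}
1. Pushforward along $\mult:G_0^2\to G_0$, or along an automorphism of $G_0$, is $\epsilon$-bounded.

2. There is a resolution $L_\bullet\to\ZZ_p$ of length $d$ by finite free left $\Lambda$-modules with a continuous $\ZZ_p$-linear contracting homotopy $\eta_0$, such that the differential $\partial$ and $\eta_0$ are $\epsilon$-bounded.
\end{theorem}

Indeed, the filtration of $\Lambda$ attached to $\omega$ is $\min_n(v_p(a_n)+\epsilon|n|)$. In Lazard's formulation, all these maps respect it, up to a shift on each $L_i$.

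The completed bar resolution of $\ZZ_p$ is homotopy equivalent to $L_\bullet$. Hence on solid $\ZZ_p$-modules, $\RG(G_0,-)$ has amplitude $[0,d]$ and commutes with colimits. Similarly, write $M_{G_0}=M\otimes^L_{\ZZ[G_0]}\ZZ$ for derived coinvariants. If $M$ is a solid $B$-module with a linear right action of $G_0$, then solidifying the bar complex gives
\begin{equation}\label{eq:homology}
(M_{G_0})^\bs=M\otimes_\Lambda L_\bullet.
\end{equation}

\section{Solid functional analysis over a general Banach pair}

\subsection{Valuations and small sets}

A ring of definition $B_0\subset B^+$ and a topologically nilpotent unit $\varpi\in B_0$ define a valuation $\val(a)=\sup\{j:a\in\varpi^jB_0\}$.

\begin{lemma}
For any compact open subgroup $H\subset G$, one can choose $B_0$ and $\varpi$ so that $H$ preserves $\val$.
\end{lemma}
\begin{proof}
Let $B_0$ be the intersection of the $H$-translates of a ring of definition inside $B^+$. It is open because $H$ is compact. Take a topologically nilpotent unit $\varpi_1\in B_0$. The $g\in H$ with $g(\varpi_1)/\varpi_1\in B_0^\times$ form an open subgroup $H'$. Let $\varpi$ be the product of the $g(\varpi_1)$ over representatives of $H/H'$. Then $g(\varpi)/\varpi\in B_0^\times$ for all $g\in H$.
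\end{proof}

We fix such a choice, with $H=G$ if $G$ is compact and $H=G_0$ otherwise. (In \cite{Por25}, $B_0=B^+$ and the action is isometric by assumption.) The \emph{slope} is
$$\lambda=\sup_{j\ge1}\val(p^j)/j=\lim_j\val(p^j)/j\in(0,\infty].$$
If $\lambda<\infty$, then
\begin{equation}\label{eq:slope}
\val(a)\le\lambda v_p(a)\quad\text{for }a\in\ZZ_p.
\end{equation}
We let $\sigma$ be the supremum of the $s\ge0$ such that $\val(\cc^n(a))\ge\val(a)+s|n|-O(1)$, uniformly in $a\in B$ and $n\in\NN^d$. For the trivial action, $\sigma=\infty$.

\begin{lemma}\label{lem:small}
1. Compact sets are $\ZZ$-small, and small sets are bounded. If $X$ and $Y$ are $R$-small, so are $X\cup Y$, $XY$ and the closed $R$-module generated by $X$.

2. If $X_1,X_2,\dots$ are $R$-small for the same $R$ and tend uniformly to $0$, then $\bigcup X_i$ is $R$-small.

3. If $X$ is small, so is $\{\varpi^{-j}g(\varpi^ja):j\in\ZZ,\ g\in H,\ a\in X\}$.
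\end{lemma}
\begin{proof}
Parts 1 and 2 follow from the definition, since $R$ is bounded. For 3, let $X$ be $R$-small. Let $K\subset B^+$ be the compact set formed by the $H$-orbits of generators of $R$ and by the elements $(g(\varpi)/\varpi)^{\pm1}$. We have $K\subset F+K'$ with $F\subset K$ finite and $K'\subset\varpi B_0$ compact. Put $R'=\ZZ[F]$. The ring $\ZZ[K]$ lies in the $R'$-span of the sets $K'^i$, so it is $R'$-small by 1 and 2. For each $j$, the set $H(X)$ is contained modulo $\varpi^jB_0$ in the $\ZZ[K]$-span of finitely many orbits. So $H(X)$ is $R'$-small. The set in question lies in $\ZZ[K]\cdot H(X)$.
\end{proof}

\subsection{Weighted modules}

\begin{definition}
Let $w:\NN\to\NN$. A set $X$ of formal series $\mu=\sum_{n\in\NN^r}\mu_n\cc^n$ over $B$ is \emph{$w$-small} if $\{\varpi^{w(|n|)}\mu_n:\mu\in X,\ n\in\NN^r\}$ is small.

1. We let $\D_w(\ZZ_p^r)$ be the module of $w$-small series. Its \emph{small subsets} are the $w$-small ones. For $s\ge0$ we write $\D_s$ for $\D_{w}$ with $w(i)=\floor{si}$.

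2. We put $\D^\la=\bigcap_{s>0}\D_s$. A subset of it is small if it is small in every $\D_s$.

3. In a direct sum of such modules, a subset is small if it lies in a finite sum and has small components.

Each of these modules is condensed: its $S$-points are the coefficientwise continuous maps from $S$ with small image.
\end{definition}

By Theorem \ref{thm:and}, the elements $e_n=\varpi^{-w(|n|)}\cc^n$ identify $\D_w$ with $(B\otimes^L\prod_{\NN^r}\ZZ)^\bs$. In particular $\D_0(\ZZ_p^r)=\Bbs[\ZZ_p^r]$. For a Banach module $V$, the module $\Hom_B(\D_w,V)$ consists of the functions $\sum\binom xnv_n$ with $\varpi^{-w(|n|)}v_n\to0$.

Call $w$ \emph{sublinear} if it is nondecreasing and $w(i)/i\to0$.

\begin{lemma}\label{lem:sublinear}
A subset of $\D^\la$ is small if and only if it is $w$-small for a sublinear $w$. Hence $\D^\la=\varinjlim_w\D_w$ as condensed modules, the colimit being over the sublinear $w$.
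\end{lemma}
\begin{proof}
One direction is clear. Let $X$ be small. Then
$$w_0(i)=\max\big(0,\ \sup\{-\val(\mu_n):\mu\in X,\ |n|\le i\}\big)$$
is sublinear. Since $X$ is small in $\D_1$, the sets $\{\mu_n:\mu\in X\}$ are $R$-small for a single $R$. By Lemma \ref{lem:small}.2, we may take $w(i)=w_0(i)+\floor{\sqrt i}$.
\end{proof}

For any of these modules $\D$, let $\D\angles I\subset\prod_I\D$ be the submodule of families with small total image. Theorem \ref{thm:and} and Lemma \ref{lem:sublinear} give
\begin{equation}\label{eq:free}
\textstyle(\D\otimes^L_\ZZ\prod_I\ZZ)^\bs=\D\angles I.
\end{equation}

A \emph{morphism} between finite products of these modules is a map which sends small sets to small sets and is coefficientwise continuous on small sets. Equivalently, it is a map of condensed sets which preserves smallness. The truncations $\sum_{|n|\le N}\mu_n\cc^n$ form a small set and converge to $\mu$. So two morphisms are equal as soon as they agree on finite $B$-linear combinations of Dirac measures. We refer to this as \emph{density}.

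\begin{lemma}\label{lem:matrix}
1. A small family $(y_n)$ which tends to $0$ coefficientwise defines a linear morphism $\sum a_ne_n\mapsto\sum a_ny_n$, and every linear morphism out of $\D_w$ has this form. If $T,T'$ are linear morphisms between modules $\D_s$, so is $T\boxtimes T'$.

2. An integral $t$-bounded matrix defines a morphism on $\D_s$ if $s<t\lambda$.

3. Let $U\subset\ZZ_p^r$ be compact open, and let $\phi:U\to\ZZ_p^{r'}$ be locally analytic. For each $s>0$ there is $s'>0$ such that $\mu\mapsto\phi_*(\mu|_U)$ extends to a morphism $\D_{s'}(\ZZ_p^r)\to\D_s(\ZZ_p^{r'})$.
\end{lemma}
\begin{proof}
1. This follows from Lemma \ref{lem:small}.1. For the last claim, note that $e_n\boxtimes e_m$ and $e_{(n,m)}$ differ by a factor $1$ or $\varpi$.

2. In the bases $e_n$, the entries are $T_{k,n}\varpi^{\floor{s|k|}-\floor{s|n|}}$. They tend uniformly to $0$ as $|n|-|k|\to\infty$, because $s<t\lambda$. Those with $|n|-|k|$ bounded above lie in the image of some $\varpi^{-j}\ZZ_p[[\varpi]]$, which is compact. So part 1 applies.

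3. This is essentially in \cite[\S3]{Gul19}; see also \cite{Hau26}. The entry $T_{k,n}\in\ZZ_p$ is the $n$-th Mahler coefficient of $1_U\binom\phi k$. For some $m$ independent of $k$, the function $k!\,1_U\binom\phi k$ is analytic of norm $\le1$ on every coset of $p^m\ZZ_p^r$. By Amice's theorem (\cite{Ami64}), its $n$-th Mahler coefficient is divisible by $\prod_i\floor{n_i/p^m}!$. Hence $v_p(T_{k,n})\ge2\delta|n|-|k|-O(1)$ for some $\delta>0$. Take $s'<\delta\min(s,\lambda)$. Treating $|k|\ge\delta|n|$ and $|k|<\delta|n|$ separately, we see that $T_{k,n}\varpi^{\floor{s|k|}-\floor{s'|n|}}\to0$ as $(k,n)\to\infty$.
\end{proof}

For a compact $p$-adic manifold $U$, define $\D_s(U)$ and $\D^\la(U)$ as direct sums over a partition into charts. By part 3, the pro-object $(\D_s(U))_{s>0}$ is independent of the charts and functorial in $U$. It is also independent of $\varpi$, since for another choice $\varpi'$ we have $\varpi^{\floor{si}}\varpi'^{-\floor{s'i}}\to0$ when $s'$ is small enough. So every automorphism of $(B,B^+)$ acts on it. The same holds for $\D^\la(U)$.

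\section{Twisted distribution algebras}\label{sec:dist}

\subsection{Definition and existence}

Choose representatives $\gamma$ of $G_0\backslash G$, including $1$, and put
$$\D_s(G)=\bigoplus_\gamma\D_s(G_0)\gamma,\qquad\D^\la(G)=\bigoplus_\gamma\D^\la(G_0)\gamma.$$
For $s>0$ we use $\D_s(G)$ only when $G$ is compact. In the notation of the introduction, $\Bbs[G]=\D_0(G)$, $\Dh=\D_{s_h}(G)$ and $\Dla=\D^\la(G)$.

\begin{definition}\label{def:algebra}
One of these modules $\D$ \emph{is an algebra} if the product of $B\rtimes G$ extends to a morphism $\D\times\D\to\D$.
\end{definition}

By density, the extension is then unique and makes $\D$ a condensed ring under $A$. It is the ring denoted by a prime in the introduction. The summand belonging to $G_0$ is a subalgebra.

\begin{remark}
Suppose only that the product extends to a condensed ring structure on $\D=\D_s(G_0)$. Since $(\sum a_ne_n)\nu=\sum a_n(e_n\nu)$, the definition asks in addition that $\{e_n\nu:n\in\NN^d,\ \nu\in Y\}$ be small for small $Y$. As $e_n\to0$, this holds once the $\D\angles I$ are $\D$-submodules of $\prod_I\D$. By \eqref{eq:free}, that is needed for them to be the free solid $\D$-modules.
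\end{remark}

\begin{proposition}\label{prop:exist}
The module $\D_0(G)$ is an algebra. So is $\D_s(G)$ if $G$ is compact and $0<s<\min(\epsilon\lambda,\sigma)$, and so is $\D^\la(G)$ if $\sigma>0$.
\end{proposition}
\begin{proof}
First let $G=G_0$, and let $s$ be $0$ or as stated. For $a\in B$ and $j\in\ZZ$ put
\begin{equation}\label{eq:z}
z_n(a,j)=\varpi^{-j-\floor{s|n|}}\cc^n(\varpi^ja).
\end{equation}
These elements have three properties: $\val(z_n(a,j))\ge\val(a)-O(1)$; they tend to $0$ as $n\to\infty$; and they form a small set when $a$ runs through a small set and $n,j$ are arbitrary. For $s=0$ this follows from $\cc^n\in\ZZ[G_0]$, Mahler's theorem and Lemma \ref{lem:small}.3. For $0<s<\sigma$ we have $\val(z_n(a,j))\ge\val(a)+\delta|n|-O(1)$ with $\delta>0$, and we use parts 2 and 3 of that lemma.

Let $\mathrm{ev}_a:\D_s(G_0)\to B$ be the linear morphism $e_n\mapsto z_n(a,0)$. It sends $g$ to $g(a)$. Let $\Delta$ be the diagonal of $G_0$, which is linear in coordinates, and put
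$$\mu\cdot a=(1\boxtimes\mathrm{ev}_a)\Delta_*\mu.$$
By the three properties, this is a morphism in $(\mu,a)$, and the elements $\varpi^{-j}(\mu\cdot\varpi^ja)$, $j\in\ZZ$, stay in a small set when $\mu$ and $a$ do. Therefore
\begin{equation}\label{eq:kappa}
\kappa(\mu,\nu)=\sum_m(\mu\cdot\nu_m)\boxtimes\cc^m
\end{equation}
is a morphism to $\D_s(G_0^2)$. It sends $(ag,a'g')$ to $ag(a')\,g\boxtimes g'$. By Theorem \ref{thm:lazard} and Lemma \ref{lem:matrix}, $\mult_*$ is a morphism, so $\mult_*\circ\kappa$ is the required product. Intersecting over small $s>0$ gives the case of $\D^\la(G_0)$.

To pass to $G$, it remains to see that left multiplication by $\gamma\in G$ extends to a morphism. It is the action of $\gamma$ on coefficients followed by left translation. For $\D_0$ and $\D^\la$ both are morphisms by functoriality. For $\D_s$ the first is a morphism by Lemma \ref{lem:small}.3. On each summand, the second is composed of an automorphism and a translation of $G_0$, and these are $\epsilon$-bounded.
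\end{proof}

\subsection{Consequences of the algebra structure}

When $\D$ is an algebra, put $\theta(\mu)=\varpi\mu\varpi^{-1}$. This is a left $B$-linear automorphism of $\D$.

\begin{proposition}\label{prop:conseq}
Let $s>0$, and suppose that $\D_s(G_0)$ is an algebra.

1. If $X\subset\D_s(G_0)$ is small, so is $\bigcup_{j\in\ZZ}\theta^j(X)$.

2. The $B$-linear pushforwards along multiplication and inversion of $G_0$ extend to morphisms $\D_s(G_0^2)\to\D_s(G_0)$ and $\D_s(G_0)\to\D_s(G_0)$.

3. We have $s\le\sigma$.
\end{proposition}
\begin{proof}
Write $w(i)=\floor{si}$.

1. For $\mu\in X$ and $i\in\NN$, the products
$$\mu\cdot\varpi^{-w(i)}c_d^i=\varpi^{-w(i)}\theta^{w(i)}(\mu)c_d^i$$
form a small set. Right multiplication by $c_d^i$ just shifts the last index of $\cc^n$, and $w(|n|+i)-w(i)-w(|n|)\in\{0,1\}$. So $\bigcup_i\theta^{w(i)}(X)$ is small. The values of $w$ are unbounded and have bounded gaps, so $\bigcup_{j\ge0}\theta^j(X)$ is small.

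For negative $j$ we use the anti-involution $(ag)^*=g^{-1}a$ of $B\rtimes G_0$. Given $n$, put
$$y_i=\varpi^{-w(n_i)}(g_i^{-1}-1)^{n_i}=\pm\varpi^{-w(n_i)}c_i^{n_i}g_i^{-n_i},\qquad j_i=w(n_i)+\dots+w(n_d).$$
The $y_i$ lie in a small set independent of $n$, and
$$e_n^*=\theta^{j_d}(y_d)\cdots\theta^{j_1}(y_1)\,\varpi^{j_1-w(|n|)},\qquad0\le w(|n|)-j_1\le d.$$
Hence $\{e_n^*\}$ is small. If $\mu=\sum a_ne_n$ lies in $B\rtimes G_0$, then $\mu^*$ is the coefficientwise limit of $\sum_{|n|\le N}e_n^*a_n$. Indeed, for $\mu=ag$ this follows from the continuity of inversion on $\Lambda$ and of right multiplication by $a$. Thus $*$ preserves small subsets of $B\rtimes G_0$. Now $\theta^{-j}(e_n)=(\theta^j(e_n^*))^*$, so these elements form a small set for $j\ge0$. We conclude by linearity and continuity.

2. We need $\mult_*(e_n\boxtimes e_m)=\varpi^{-w(|m|)}e_n\cc^m=\theta^{-w(|m|)}(e_n)\,e_m$. These elements form a small set by 1. For fixed $m$ they tend to $0$ as $n\to\infty$, by continuity. They also tend to $0$ as $m\to\infty$, uniformly in $n$. Indeed, they have the form $\sum_ka_ke_ke_m$ with uniformly bounded $a_k$, and $e_ke_m\to0$ as $(k,m)\to\infty$. So Lemma \ref{lem:matrix}.1 applies.

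Inversion is the map $x\mapsto(g_d^{-x_d},\dots,g_1^{-x_1})\in G_0^d$, which is linear in coordinates, followed by $d-1$ multiplications.

3. The element $z_n(a,j)$ of \eqref{eq:z} is the constant coefficient of $\theta^{-j}(e_n)a$. By 1, it is bounded for fixed $a$. So the closed subgroups $\{a:\val(z_n(a,j))\ge-N\text{ for all }n,j\}$ exhaust $B$. By Baire's theorem, one of them contains some $\varpi^MB_0$. This says that $\val(\cc^n(b))\ge\val(b)+w(|n|)-N-M$ for all $b\in B$.
\end{proof}

\subsection{Locally analytic actions}

As in \cite{Por25}, the action on $B$ is \emph{locally analytic} if $(g-1)(\varpi^jB_0)\subset\varpi^{j+1}B_0$ for all $j$ and all $g$ in some open subgroup.

\begin{theorem}\label{thm:tfae}
The following are equivalent.

1. The action on $B$ is locally analytic.

2. We have $\sigma>0$.

3. The module $\D_s(G_0)$ is an algebra for some $s>0$.

4. The module $\D^\la(G)$ is an algebra.

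If they hold and $G$ is compact, then after replacing $G_0$ by $G_0^{p^m}$ with $m$ large, $\D_s(G)$ is an algebra for all $s\le1$.
\end{theorem}
\begin{proof}
Propositions \ref{prop:exist} and \ref{prop:conseq} show that 2 and 3 are equivalent and imply 4.

Assume 1, and choose $N$ with $p^N\in\varpi B_0$. For large $m$, the operator $g_i^{p^m}-1$ raises $\val$ by at least $1$. It is congruent to $c_i^{p^m}$ modulo $p\ZZ[g_i]$. So $c_i^{Np^m}$ also raises $\val$ by at least $1$, and $\sigma>0$. Moreover $g^{p^k}-1\in(p,g-1)^k$ in $\ZZ[g]$. Hence $\sigma\to\infty$ along the subgroups $G_0^{p^m}$. We may take $\epsilon\to\infty$ along them too, so the last claim follows from Proposition \ref{prop:exist}.

Assume 4, and let $a\in B$. For each sublinear $w$, the products $\varpi^{-w(|n|)}\cc^n\cdot a$ form a small set. Taking constant coefficients gives $\val(\cc^n(a))\ge w(|n|)-O(1)$. It follows that $\liminf\val(\cc^n(a))/|n|>0$. Otherwise, choose $n^{(i)}$ with $|n^{(i)}|\ge i^2$ and $\val(\cc^{n^{(i)}}(a))\le|n^{(i)}|/2i$; then $w(j)=\floor{\sup_i\min(j,|n^{(i)}|)/i}$ gives a contradiction.

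By Baire's theorem there are $M,N$ such that $\val(\cc^n(a))\ge|n|/N-N$ for all $n$ and all $a\in\varpi^MB_0$. If $g\in G_0$ has coordinates $x$, then $g(a)-a=\sum_{n\ne0}\binom xn\cc^n(a)$. So $(g-1)(\varpi^MB_0)\subset\varpi^{M+1}B_0$ for $g$ near $1$. We also have $g(\varpi)/\varpi\in1+\varpi B_0$ for $g$ near $1$. Together these give 1.
\end{proof}

\section{Representations over a general Banach pair}

\subsection{Continuous and analytic representations}\label{subsec:reps}

In this subsection $\D$ is $\D_s(G)$ or $\D^\la(G)$, and we assume that it is an algebra. Since $B$ is not central, we first check that $\D$ is compatible with solidification.

\begin{lemma}\label{lem:solid}
1. If $V$ is a solid complex, then $\RHom_B(\D,V)$ is solid for the $B$-action given by right multiplication on $\D$. Hence $\D\otimes^L_B-$ preserves negligible complexes.

2. Let $Q,V$ be complexes of condensed $\D$-modules, with $Q$ negligible and $V$ solid over $B$. Then $\RHom_\D(Q,V)=0$.
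\end{lemma}
\begin{proof}
1. The complex $W=\RHom_B(\D,V)$ is solid over $\ZZ$. By \eqref{eq:free},
$$\RHom_\ZZ(\ZZ[[q]],W)=\RHom_B(\D\angles\NN,V).$$
For $f\in B^+$, the operator $1-fq$ is induced by the endomorphism $(\mu_i)\mapsto(\mu_i-\mu_{i-1}f)$ of $\D\angles\NN$. The powers of $f$ form a small set, so this endomorphism has the inverse $(\mu_i)\mapsto(\sum_{j\le i}\mu_jf^{i-j})$. Thus $W$ is solid by Theorem \ref{thm:and}.2. The second claim follows by adjunction.

2. The bar resolution writes $Q$ as a colimit of complexes $\D\otimes_B^LQ_i$, where $Q_i=\D^{\otimes^L_Bi}\otimes^L_BQ$. Each $Q_i$ is negligible by 1, so $\RHom_\D(\D\otimes_B^LQ_i,V)=\RHom_B(Q_i,V)=0$.
\end{proof}

Apply part 2 to the cone of $\D\otimes^L\prod_I\ZZ\to\D\angles I$. It shows that the $\D\angles I$ are the free modules of an analytic ring structure on $\D$. By \cite[Proposition 7.5]{CS19}, the derived category $D(\D)$ of solid $\D$-modules consists of the complexes of condensed $\D$-modules which are solid over $B$. Solidification is computed on the underlying $B$-modules.

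For complexes of $A$-modules we have
\begin{equation}\label{eq:homA}
\RHom_A(Q,V)=\RG(G,\RHom_B(Q,V)).
\end{equation}
This vanishes if $Q$ is negligible and $V$ is solid. The map $A\to\Bbs[G]'$ is a solid equivalence, so $\RHom_A(\Bbs[G]',V)=V$ for solid $V$. Thus $D(\Bbs[G]')$ is the category of complexes of $A$-modules which are solid over $B$, and
$$\D\otimes^L_{\Bbs[G]'}C=(\D\otimes^L_AC)^\bs.$$
By Lemma \ref{lem:solid}.1 and \eqref{eq:homA}, the functor $\RHom_A(\D,-)$ takes $D(\Bbs[G]')$ to $D(\D)$. It is right adjoint to restriction.

\begin{definition}
For $G$ compact and $C\in D(\Bbs[G]')$, put
$$C_{h\han}=\RHom_A(\D_{s_h}(G),C).$$
\end{definition}

This also makes sense for an arbitrary action on $B$, provided $s_h<\epsilon\lambda$. Indeed, Proposition \ref{prop:exist} for the trivial action gives left and right translations on $\D_{s_h}(G)$, and $G$ acts on coefficients by Lemma \ref{lem:small}.3. So $\D_{s_h}(G)$ is an $(A,\ZZ[G])$-bimodule, and $C_{h\han}$ is a complex of condensed $G$-modules.

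\subsection{Locally analytic representations}

Here $G$ and its action on $B$ are arbitrary. For a solid $\Bbs[G]'$-module $V$ put
$$\mathcal C^\la(G,V)=\varprojlim_U\varinjlim_{s\to0}\Hom_B(\D_s(U),V),$$
where $U$ runs through the compact open subsets of $G$. The limit is a product over the cosets of $G_0$. So this functor is exact in $V$, and it extends to complexes.

For compact open $K,U\subset G$, the functoriality in \S3.2 and Lemma \ref{lem:small}.3 give maps of pro-objects $K\times\D_\bullet(U)\to\D_\bullet(KU)$ and $\D_\bullet(U)\times K\to\D_\bullet(UK)$. The first is semilinear and the second is linear. They define two commuting condensed actions on $\mathcal C^\la(G,V)$, namely $(gf)(x)=gf(g^{-1}x)$ and right translation.

\begin{definition}
Put $C^\la=\RG(G,\mathcal C^\la(G,C))$, the cohomology being taken for the first action, and let $G$ act on it by the second. Its cohomology groups are denoted $\mathrm R^j_\la(C)$. We call $C$ \emph{locally analytic} if the map $C^\la\to\RG(G,\RHom_\ZZ(\ZZ[G],C))=C$ is an isomorphism.
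\end{definition}

The definition does not involve $G_0$ or $\varpi$. By Shapiro's lemma and \eqref{eq:homA}, there is a $G_0$-equivariant isomorphism
\begin{equation}\label{eq:la}
C^\la=\varinjlim_{s\to0}\RHom_{A_0}(\D_s(G_0),C).
\end{equation}
So we recover the definition of \cite{Por25}. We also see that $C\mapsto C^\la$ commutes with colimits and has amplitude $[0,d]$.

\section{Structural results}

\subsection{The Lazard--Serre resolution at every radius}

We need some notation in characteristic $0$. Fix $t_0$ with $1/(p-1)<t_0<\epsilon$. For $u\ge t_0$, let $E_u$ be the Banach space of series $\sum a_n\cc^n$ over $\QQ_p$ with $v_p(a_n)+u|n|\to\infty$. Its valuation is the minimum of these numbers. An operator is bounded for this valuation exactly when its matrix is $u$-bounded. An integral $\epsilon$-bounded matrix is $t_0$-bounded, so $E_{t_0}$ is a Banach algebra containing $\Lambda$.

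The elements $\fx_i=\log g_i\in E_{t_0}$ are a basis of the Lie algebra $\fg$ of $G$. The monomial $\fx^n=\fx_1^{n_1}\cdots\fx_d^{n_d}\in U(\fg)$ is the functional $(\partial/\partial x)^n|_{x=0}$ (see \cite[\S4]{ST03}). Since $u>1/(p-1)$, the logarithm is an isometric automorphism of the disc of radius $p^{-u}$. So the $\fx^n$ form a second orthogonal basis of $E_u$, with valuations $u|n|$. The closure of the polynomials in the dual of $E_u$ is
$$F_u=\Big\{\sum f_nx^n/n!:\ v_p(f_n)-u|n|\to\infty\Big\}.$$
It is a Banach algebra, and it has the same description in the basis $\binom xn$. We use the same notation for powers of $G_0$.

\begin{example}\label{ex:heis}
Let $G_0$ be the Heisenberg group with $[\fx_2,\fx_1]=p^\epsilon\fx_3$ and $\fx_3$ central. Then
$$\fx_2^b\fx_1^a=\sum_kk!\,p^{\epsilon k}\binom ak\binom bk\fx_1^{a-k}\fx_2^{b-k}\fx_3^k.$$
So $\mult_*$ is $u$-bounded for $u<\epsilon+1/(p-1)$. For the trivial action, the proof of Proposition \ref{prop:exist} shows that $\D_s(G_0)$ is an algebra for $s<(\epsilon+1/(p-1))\lambda$. For $u>\epsilon$ the norm of $E_u$ is not submultiplicative, so Lazard's filtration argument does not reach these radii.
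\end{example}

\begin{proposition}\label{prop:homotopy}
Let $s>0$. Suppose that $s<\epsilon\lambda$ or that $\D_s(G_0)$ is an algebra. Then there is $t'$ with $s<t'\lambda$ such that $\partial$ is $t'$-bounded and $L_\bullet\to\ZZ_p$ has an integral $t'$-bounded contracting homotopy.
\end{proposition}
\begin{proof}
If $s<\epsilon\lambda$, use Theorem \ref{thm:lazard}. Otherwise $\lambda<\infty$, and $t:=s/\lambda\ge\epsilon>t_0$.

By Proposition \ref{prop:conseq}, pushforward along $G_0^2\to G_0$ and along $G_0^3\to G_0$ are morphisms on $\D_s$. Let $T$ be the matrix of either. By Lemma \ref{lem:matrix}.1 and \eqref{eq:slope}, the numbers $v_p(T_{k,n})-t(|n|-|k|)$ are bounded below, and they tend to $\infty$ for fixed $k$. So multiplication is bounded on $E_t$, and pullback along these two maps sends $F_t$ into $F_t$.

\emph{Step 1: the Maurer--Cartan form is overconvergent.} Write $g^{-1}dg=\sum_{i,j}\Omega_{ji}(x)\,\fx_j\,dx_i$, with $\Omega\in\mathrm{GL}_d(\QQ_p[[x]])$. The $i$-th column of $\Omega$ is
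$$\exp(-x_d\,\ad\fx_d)\cdots\exp(-x_{i+1}\,\ad\fx_{i+1})(\fx_i).$$
We have $(\ad\fx_i)^n(\fx_j)=\sum_k\pm\binom nk\fx_i^k\fx_j\fx_i^{n-k}$. The value of $\fx_i^k\fx_j\fx_i^{n-k}$ on a coordinate $x_l$ is a derivative of order $n+1$, at the origin, of the pullback of $x_l$ to $G_0^3$. This pullback lies in $F_t$. Hence $v_p((\ad\fx_i)^n)-tn\to\infty$, where $v_p$ of a matrix is the minimum over its entries. In particular $v_p((\ad\fx_i)^n)>tn$ for some $n$. By submultiplicativity, there is $t_1>t$ with $v_p((\ad\fx_i)^n)-t_1n\to\infty$ for all $i$. So $\Omega$ has entries in $F_{t_1}$.

The left invariant vector field of $\fx_j$ is $\sum_i(\Omega^{-1})_{ij}\,\partial/\partial x_i$. It is the transpose of right multiplication by $\fx_j$, which we denote by $\rho_j$. Thus $(\Omega^{-1})_{ij}$ is the functional $\mu\mapsto\angles{\mu\boxtimes\fx_j,\mult^*x_i}$, and it lies in $F_t$. Choose a polynomial matrix $P$ such that $1-\Omega P$ has norm $<1$ over $F_t$. The norm in $F_u$ of an element of $F_{t_1}$ is continuous in $u\le t_1$. So $\Omega$ is invertible over $F_{t_2}$ for some $t_2\in(t,t_1]$. In particular, $\rho_j$ is $u$-bounded for all $u\in[t_0,t_2]$.

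\emph{Step 2: the Chevalley--Eilenberg complex.} The linear dual of $K_\bullet=U(\fg)\otimes\bigwedge^\bullet\fg$ is the formal de Rham complex of $\QQ_p[[x]]$, written in the basis of invariant forms. Written in the basis $dx_i$, the same complex is dual to the Koszul complex of a polynomial ring in $d$ variables. By Step 1, the transposes of $\bigwedge^\bullet\Omega^{\pm1}$ are $u$-bounded for $u\in[t_0,t_2]$. The usual monomial homotopy of the augmented Koszul complex has entries $0,\pm1$ and lowers $|n|$ by at most $1$. So $K_\bullet\to\QQ_p$ has a contracting homotopy $\eta_K$ which is $u$-bounded for all $u\in[t_0,t_2]$.

\emph{Step 3: choice of $t'$.} Since multiplication is bounded on $E_t$, the valuation of the operator $\rho_j^N$ on $E_t$ is at least $tN-O(1)$. Fix $N$ such that it exceeds $t_0N$ for all $j$. The valuation of $\rho_j^N$ on $E_u$ is an infimum of affine functions of $u$, and it is finite on $[t_0,t_2]$. Hence it is continuous at the interior point $t$. Choose $t'\in(t,t_2]$ at which it still exceeds $t_0N$ for all $j$.

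Right multiplication by $\fx^n$ then has valuation at least $t_0|n|-O(1)$ on $E_{t'}$. So right multiplication by any element of $E_{t_0}$ is $t'$-bounded. In particular $\partial$ is $t'$-bounded.

\emph{Step 4: a homotopy with denominators.} The homotopies $\eta_0$ and $\eta_K$ are $t_0$-bounded. So $E_{t_0}\otimes_\Lambda L_\bullet$ and $E_{t_0}\otimes_{U(\fg)}K_\bullet$ are both finite free resolutions of $\QQ_p$ over $E_{t_0}$. Choose $E_{t_0}$-linear maps of resolutions $\alpha$ from the first to the second and $\beta$ in the other direction. Choose an $E_{t_0}$-linear $\xi$ with $1-\beta\alpha=\partial\xi+\xi\partial$. These three maps are matrices of right multiplications. Hence
$$\eta_1=\beta\eta_K\alpha+\xi$$
is a contracting homotopy of $E_{t_0}\otimes_\Lambda L_\bullet\to\QQ_p$ which is both $t_0$-bounded and $t'$-bounded.

\emph{Step 5: gluing.} Put $Q=\eta_0\eta_1$. Then $\partial Q-Q\partial=\eta_1-\eta_0$, and $v_p(Q_{k,n})\ge t_0(|n|-|k|-M)$ for some $M$. Write $Q=Q_-+Q_+$, where $Q_-$ keeps the entries with $|n|-|k|\ge M$ and $Q_+$ keeps the others. Both are bounded for the valuation of $E_{t_0}$. The matrix $Q_-$ is integral. The matrix $Q_+$ is $t'$-bounded, because $|n|-|k|$ is bounded above on its support. Now
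$$\eta=\eta_0+\partial Q_--Q_-\partial=\eta_1-\partial Q_++Q_+\partial$$
satisfies $\partial\eta+\eta\partial=1$. The first expression shows that $\eta$ is integral, and the second that it is $t'$-bounded.
\end{proof}

\begin{corollary}\label{cor:poincare}
Let $\D$ stand for $\D^\la$, or for $\D_s$ with $s$ as in Proposition \ref{prop:homotopy}. Let $G_0$ act on $G_0\times\ZZ_p^r$ by right translation on the first factor. Then the projection
$$\D(G_0\times\ZZ_p^r)_{G_0}\to\D(\ZZ_p^r)$$
is a solid equivalence.
\end{corollary}
\begin{proof}
The action is defined because $\mult_*$ is a morphism. By \eqref{eq:homology}, the solidification of the source is $\D(G_0\times\ZZ_p^r)\otimes_\Lambda L_\bullet$, with differential $\partial\boxtimes1$. By Lemma \ref{lem:matrix}, $\eta\boxtimes1$ is a morphism; for $\D^\la$ we take $\eta=\eta_0$. By density, it contracts the augmented complex.
\end{proof}

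\subsection{Idempotency of the twisted algebras}

From now until the end of \S\ref{subsec:char}, $\D$ stands for $\D_s$ with $s>0$ or for $\D^\la$, and we assume that $\D(G)$ is an algebra. Parts 1 and 2 of Proposition \ref{prop:conseq} hold for $\D^\la$ as well. Indeed, by Theorem \ref{thm:tfae} and Proposition \ref{prop:exist}, they then hold for all small $s>0$.

\begin{lemma}\label{lem:kunneth}
Formula \eqref{eq:kappa} defines a solid equivalence of left $B$-modules
$$\kappa:\D(G_0)\otimes^L_B\D(G_0)\to\D(G_0^2).$$
Here the tensor product uses right multiplication by $B$ on the first factor.
\end{lemma}
\begin{proof}
Write $\D=\D(G_0)$. Let $w(i)=\floor{si}$ in the case of $\D_s$, and let $w$ be any sublinear function in the case of $\D^\la$. Let $\mathcal T_w\cong\D\angles{\NN^d}$ be the module of series $\sum_m\varpi^{-w(|m|)}y_m\boxtimes\cc^m$ with $(y_m)$ a small family in $\D$. For $\nu=\sum a_m\varpi^{-w(|m|)}\cc^m\in\D_w$ we have
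$$\kappa(\mu,\nu)=\sum_m\varpi^{-w(|m|)}\,\theta^{w(|m|)}(\mu)\,a_m\boxtimes\cc^m.$$
By Proposition \ref{prop:conseq}.1, this defines a map $\D\otimes^L_B\D_w\to\mathcal T_w$. Consider the composite
$$\textstyle\D\otimes_\ZZ^L\prod_{\NN^d}\ZZ\to\D\otimes^L_B\D_w\to\mathcal T_w.$$
The first arrow is a solid equivalence by Lemma \ref{lem:solid}.1. By \eqref{eq:free} and the uniqueness of extensions to the solidification, the composite solidifies to the endomorphism
$$(y_m)\mapsto(\theta^{w(|m|)}(y_m))$$
of $\D\angles{\NN^d}$. This is an automorphism, by Proposition \ref{prop:conseq}.1 for negative powers. So the second arrow is a solid equivalence.

In the case of $\D_s$ we have $\mathcal T_w=\D_s(G_0^2)$. In the case of $\D^\la$ we take the colimit over $w$ and use Lemma \ref{lem:sublinear}. We have $\varinjlim\mathcal T_w=\D^\la(G_0^2)$, because $w(i)+w'(j)\le(w+w')(i+j)$ and $w(i+j)\le w(2i)+w(2j)$.
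\end{proof}

\begin{theorem}\label{thm:idem}
Multiplication gives an isomorphism
$$\D(G)\otimes^L_{\Bbs[G]'}\D(G)=\D(G).$$
\end{theorem}
\begin{proof}
We must show that $\D(G)\otimes^L_A\D(G)\to\D(G)$ is a solid equivalence. We have $\D(G)=\D(G_0)\otimes_{A_0}A$, and this is a free left $\D(G_0)$-module. So we may assume $G=G_0$. Write $\D=\D(G_0)$.

Let $G_0$ act on $\D\otimes^L_B\D$ by $(\mu\otimes\nu)\gamma=\mu\gamma\otimes\gamma^{-1}\nu$. This action is left $B$-linear, and
$$\D\otimes^L_A\D=(\D\otimes^L_B\D)_{G_0}.$$
To define the action and check the formula, resolve the second factor by sums of modules $A[S]$. These are flat over $A$ and over $B$, and $\D\otimes_BA[S]$ is an induced $G_0$-module with coinvariants $\D\otimes_AA[S]$.

Let $G_0$ act $B$-linearly on $\D(G_0^2)$ through $(g,g')\gamma=(g\gamma,\gamma^{-1}g')$. We have $\kappa(ag\otimes a'g')=ag(a')\,g\boxtimes g'$. By density, $\kappa$ is equivariant and $\mult_*\circ\kappa$ is the product of $\D$. Derived coinvariants preserve negligible complexes, by the bar resolution. So Lemma \ref{lem:kunneth} reduces us to showing that
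$$\mult_*:\D(G_0^2)_{G_0}\to\D(G_0)$$
is a solid equivalence. This statement no longer involves the action on $B$.

The map $(g,g')\mapsto(g,gg')$ and its inverse are built from the diagonal, multiplication and inversion. By Proposition \ref{prop:conseq}.2, it induces an automorphism of $\D(G_0^2)$. This automorphism turns the action into right translation on the first factor, and $\mult_*$ into the second projection. We conclude by Corollary \ref{cor:poincare}.
\end{proof}

\subsection{Analytic representations as modules}\label{subsec:char}

The deductions which follow are modeled on \cite{RJRC22} and \cite[\S6]{Por25}.

\begin{theorem}\label{thm:ff}
Write $\D=\D(G)$.

1. The restriction functor $D(\D)\to D(\Bbs[G]')$ is fully faithful.

2. A solid $\Bbs[G]'$-module $V$ is a $\D$-module if and only if $\Hom_A(\D,V)\to V$ is an isomorphism.

3. A complex $C\in D(\Bbs[G]')$ lies in $D(\D)$ if and only if $\RHom_A(\D,C)\to C$ is an isomorphism, if and only if every $H^n(C)$ is a $\D$-module.
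\end{theorem}
\begin{proof}
For $C\in D(\D)$, Theorem \ref{thm:idem} and Lemma \ref{lem:solid}.2 give
$$\RHom_A(\D,C)=\RHom_\D(\D\otimes^L_A\D,C)=C.$$
So the unit of the adjunction of \S\ref{subsec:reps} is an isomorphism. This proves 1 and the first equivalence in 3. It also proves 2, since $\Hom_A(\D,V)$ is always a $\D$-module.

If $C\in D(\D)$, its cohomology modules are $\D$-modules. Conversely, restriction is fully faithful and preserves limits and colimits. So its image is stable under extensions, limits and colimits. We conclude by writing $C=\varinjlim_n\varprojlim_m\tau^{\ge-m}\tau^{\le n}C$.
\end{proof}

This completes the proof of Theorem \ref{thm:A}. Note that $B$ is a $\D$-module, with $\mu$ sending $a$ to the total mass of $\mu a$. So part 1 contains the comparison of Lazard type
$$\RHom_{\Bbs[G]'}(B,C)=\RHom_\D(B,C)\quad\text{for }C\in D(\D).$$

\begin{theorem}\label{thm:la}
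Let $G$ be any $p$-adic Lie group acting locally analytically on $B$. A complex $C\in D(\Bbs[G]')$ is locally analytic if and only if every $H^n(C)$ is. In that case $C$ lies in $D(\D^\la(G))$.
\end{theorem}
\begin{proof}
Consider the following condition: over $G_0$, the complex $C$ is a filtered colimit of complexes each of which lies in $D(\D_s(G_0))$ for some $0<s<\min(\epsilon\lambda,\sigma)$. By \eqref{eq:la}, a locally analytic complex satisfies it. Conversely, an object of $D(\D_s(G_0))$ lies in $D(\D_{s'}(G_0))$ for all $s'<s$. So it is locally analytic by Theorem \ref{thm:ff}, and so is any colimit of such objects. Thus the condition is equivalent to local analyticity.

The condition passes from $C$ to $H^n(C)$. If all $H^n(C)$ are locally analytic, then so is $C$, because $(-)^\la$ has finite amplitude.

Finally, $D(\D^\la(G_0))$ is stable under colimits in $D(\Bbs[G_0]')$, so it contains the restriction of a locally analytic $C$. Since $\D^\la(G)=A\otimes_{A_0}\D^\la(G_0)$, we get
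$$\RHom_A(\D^\la(G),C)=\RHom_{A_0}(\D^\la(G_0),C)=C.$$
By Theorem \ref{thm:ff}.3, $C$ lies in $D(\D^\la(G))$.
\end{proof}

\subsection{Comparison of cohomology for continuous actions}

We now drop all assumptions on the action of $G$ on $B$ except continuity.

\begin{theorem}\label{thm:coh}
Let $C\in D(\Bbs[G]')$.

1. Suppose that $G$ is compact, and that $s_h<\epsilon\lambda$ or $\Dh'$ exists. Then $\RG(G,C_{h\han})=\RG(G,C)$.

2. For every $G$, we have $\RG(G,C^\la)=\RG(G,C)$.
\end{theorem}
\begin{proof}
1. Put $s=s_h$. By adjunction,
$$\RG(G,C_{h\han})=\RHom_A(\D_s(G)\otimes^L_{\ZZ[G]}\ZZ,C).$$
The augmentation from $\D_s(G)\otimes^L_{\ZZ[G]}\ZZ=\D_s(G_0)_{G_0}$ to $B$ is $A$-linear. It is a solid equivalence by Corollary \ref{cor:poincare}. So by \eqref{eq:homA}, the right hand side is $\RHom_A(B,C)=\RG(G,C)$.

2. Let $Q$ be the cone of $C^\la\to C$. The functor $\RG(G_0,-)$ commutes with the colimit in \eqref{eq:la}, so part 1 gives $\RG(G_0,Q)=0$. Since $C^\la$ does not depend on $G_0$, this holds for every open uniform subgroup. Every compact open subgroup $K$ has an open normal uniform subgroup, so $\RG(K,Q)=0$ by Hochschild--Serre. Finally, $\ZZ$ is resolved by the $G$-modules $\ZZ[(G/G_0)^{i+1}]$, and these are direct sums of modules $\ZZ[G/K]$ with $K$ compact open. Hence $\RG(G,Q)=0$.
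\end{proof}

\end{document}
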